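\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\title{Linear key rate and exact error threshold of the Bennett 1992 quantum key-distribution with threshold detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bennett 1992 protocol is unconditionally secure with laser pulses and two threshold detectors, without photon-number resolution or a local oscillator. The key rate is proportional to the channel transmission at every fixed bit error rate below $1/4$. For the single-photon protocol in (K.~Tamaki and N.~L\"utkenhaus, Phys.~Rev.~A {\bf 69}, 032316 (2004)), we show that $1/4$ is the exact error threshold of the sifted key at every loss.
\end{abstract}

\maketitle

\section{Introduction}

The B92 protocol \cite{B92} lets a sender (Alice) and a receiver (Bob) generate a secret key from just two nonorthogonal states. Its weak point is loss. An eavesdropper (Eve) can try to identify each state unambiguously, and hide her failures among the signals that the channel would have absorbed.

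Tamaki, Koashi and Imoto \cite{tki} proved the security of the protocol over a loss-free channel. Tamaki and L\"utkenhaus \cite{tl} extended the proof to a channel with loss $L$, assuming a single-photon source and a detector that recognizes single photons. Their key rate is $O(\eta^2)$ in the transmission $\eta=1-L$, and they left imperfect detectors and coherent states as open problems. Later work sharpened the analysis of this qubit protocol \cite{rgk,matsumoto,numerics} and raised the tolerable depolarizing rate at $L=0$ from $0.034$ to $0.065$ \cite{matsumoto}. Two proofs give a rate linear in $\eta$ with two coherent states. Koashi \cite{koashi} allows a threshold detector and tolerates a bit error rate of about $7.6\%$, but Bob needs his own phase-locked local oscillator. Tamaki, L\"utkenhaus, Koashi and Batuwantudawe \cite{tlkb} need no local oscillator, but their detectors must resolve photon numbers, and they ask whether this assumption can be removed. Another remedy is to add more signal states \cite{ldt}. The exact error threshold of the sifted key under arbitrary classical post-processing was recently shown to be $1/5$ for the BB84 protocol \cite{bb84exact}. To our knowledge, no such result exists for the B92 protocol.

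In this paper, we remove the single-photon source, the photon-number resolution and the local oscillator together. Bob taps part of the incoming light onto a threshold detector and \emph{rejects} the pulse if it clicks, so that Eve cannot make up for blocked signals with bright ones. We obtain a closed formula for the key rate with one-way post-processing, which is linear in $\eta$ for bit error rates below $11\%$. With two-way post-processing the rate remains linear for every bit error rate below $1/4$. We also give matching attacks. For laser pulses with signal intensity $\mu\le0.11$, the threshold at high loss is exactly $[1-\sqrt{1-\exp(-4\mu)}]/4$. For the protocol and the channel of \cite{tl}, the threshold optimized over the signal states is exactly $1/4$ at every loss. In Sec.~\ref{protocol} we describe the receiver as a local filter. In Sec.~\ref{estimation} we constrain the filtered states under coherent attacks and derive the one-way rate. Sec.~\ref{twoway} treats two-way distillation and the attack that limits it, and Sec.~\ref{conclusion} applies the results to the two sources.

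\section{Protocol based on local filtering and its reduction to the B92 protocol}\label{protocol}

Let $\{\ket{0_x},\ket{1_x}\}$ be the $X$-basis of a qubit, let $\ket{j_z}=[\ket{0_x}+(-1)^j\ket{1_x}]/\sqrt2$, and write $P(\psi)=\ket{\psi}\bra{\psi}$. As in \cite{tl}, the two polarizations are
\begin{equation}
\ket{\varphi_j}=\beta\ket{0_x}+(-1)^j\alpha\ket{1_x},
\end{equation}
with $0<\alpha<\beta$, $\alpha^2+\beta^2=1$, and overlap $c=\beta^2-\alpha^2$. Alice encodes a random bit $j$ in a pure state $\ket{\psi_j}$. The proof uses only the overlap $\kappa=\langle\psi_0|\psi_1\rangle$, which we take to be positive. For a single photon, $\kappa=c$. For a laser, $\ket{\psi_j}$ is a coherent state with polarization $\varphi_j$ and mean photon number $\mu/\alpha^2$. This is a strong reference in the mode $0_x$ together with a signal $\ket{(-1)^j\sqrt{\mu}}$ in the mode $1_x$, and $\kappa=\exp(-2\mu)$.

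Bob's receiver consists of a monitor followed by an analyzer. The monitor is a polarization-independent beam splitter that sends a fraction $\xi$ of the light to a threshold detector. It accepts the pulse if this detector stays silent. In the analyzer, Bob picks a random bit $j$ and sends the polarization orthogonal to $\varphi_{1-j}$ to a second threshold detector. If the pulse is accepted and this detector clicks, he records the conclusive result $j$. In all other cases he records ``inconclusive''. The detectors respond to any number of photons in any number of modes, and a common inefficiency is counted as channel loss.

We use three properties of the monitor. A prior measurement of the incoming photon number $m$ does not change Bob's statistics, the monitor never adds photons, and it accepts $m$ photons with probability at most $g(m)$. Here $g(m)=(1-\xi)^m$, the same weight that underlies the detector decoy method \cite{mcl}. The photon counter of \cite{tl} is a monitor that accepts only $m=1$ and leaves the photon untouched.

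We now write the analyzer as a filter followed by a $Z$-basis measurement, combining the constructions of \cite{tki,koashi,tlkb}. The vacuum is always inconclusive. For $n\ge1$ photons, the result $j$ has the POVM element
\begin{equation}
F_j^{(n)}=\tfrac12\left[\openone-P(\varphi_{1-j}^{\otimes n})\right].
\end{equation}
It acts on the $n$ polarization qubits, and we trace out the other degrees of freedom. Put $\alpha_n^2=(1-c^n)/2$ and $\beta_n^2=(1+c^n)/2$, and define orthonormal vectors by $\ket{\varphi_j}^{\otimes n}=\beta_n\ket{0^{(n)}}+(-1)^j\alpha_n\ket{1^{(n)}}$. The filter has the Kraus operators
\begin{equation}
A_n=\alpha_n\ket{0_x}\bra{0^{(n)}}+\beta_n\ket{1_x}\bra{1^{(n)}}
\label{kraus}
\end{equation}
and $\ket{1_x}\bra{\chi}$, where $\chi$ runs over an orthonormal basis of the complement of $\{\ket{0^{(n)}},\ket{1^{(n)}}\}$. Since $\sqrt2A_n^\dagger\ket{j_z}$ is a unit vector orthogonal to $\ket{\varphi_{1-j}}^{\otimes n}$, a $Z$-basis measurement of the output reproduces $F_j^{(n)}$.

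Let ${\cal F}$ be the trace-nonincreasing map made of the photon-number measurement, acceptance by the monitor, and this filter. Put $\Lambda_1=1$, and take any $\Lambda_0<\Lambda_1$ with
\begin{equation}
\Lambda_0\ge\sup_m g(m)\alpha_m^2 .
\label{lambda}
\end{equation}
The only property of the receiver that we need is
\begin{equation}
{\cal F}^\dagger\left[P(0_x)/\Lambda_0+P(1_x)/\Lambda_1\right]\le\openone .
\label{receiver}
\end{equation}
To see this, note that $\alpha_n$ increases with $n$. On $n\le m$ photons, the adjoint of the filter therefore maps the bracket to an operator of norm at most $\max\{\alpha_m^2/\Lambda_0,1\}$, and multiplying by $g(m)$ gives at most one. A dark count in the analyzer yields a random bit, which we can represent by the output $\ket{1_x}$, so Eq.~(\ref{receiver}) survives dark counts. In the receiver of \cite{tl} (with $\gamma=\beta$ in their notation) only $A_1$ occurs, and Eq.~(\ref{receiver}) holds with $\Lambda_0=\alpha^2$ and $\Lambda_1=\beta^2$.

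Suppose that the channel without Eve is memoryless and gives a conclusive result with probability $Q>0$. Let $e<1/2$ be the bit error rate of the conclusive results, and fix a small $\epsilon>0$.

{\em Protocol:}
(1) Alice prepares $N$ copies of $(\ket{0_z}\ket{\psi_0}+\ket{1_z}\ket{\psi_1})/\sqrt2$, keeps the qubits, and sends the pulses.
(2) Bob applies ${\cal F}$ to each pulse. After the last one, he announces which pulses have passed.
(3) If fewer than $M=\lfloor(Q-\epsilon)N\rfloor$ have passed, they abort. Otherwise they keep the first $M$ qubit pairs and apply a public random permutation.
(4) They measure the pairs in the $Z$-basis and compare the first $\lceil\epsilon M\rceil$ results. They abort unless the error fraction is within $\epsilon$ of $e$.
(5) They divide the other results into blocks of length $l$. To each block they apply the same classical procedure, which produces a bit $C$ for Alice, a bit $C'$ for Bob, and a public record $T$.
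(6) They apply one-way error correction, verification by hashing, and privacy amplification to the bits $C$.

The $Z$-basis measurements commute with the selection in step (3), so they can be made at once. Then Alice sends $\ket{\psi_0}$ or $\ket{\psi_1}$ at random and Bob uses the receiver described above, which is the B92 protocol. We call $G$ achievable if every key length per pulse below $G$ can be reached as $N\to\infty$ under two requirements. The abort probability without Eve tends to zero, and the trace distance from an ideal key, weighted by the probability of not aborting, tends to zero uniformly over all attacks.

\section{Phase error estimation from the conclusive rate}\label{estimation}

In this section, we show that it suffices to consider independent copies of a two-qubit state $\sigma$ with one small matrix element. Write $\sigma[\psi]=\bra{\psi}\sigma\ket{\psi}$ and $\sigma_{ij}=\sigma[i_xj_x]$, with Alice's qubit first, and put
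\begin{equation}
W=P(1_x0_x)/\Lambda_0+P(1_x1_x)/\Lambda_1 .
\end{equation}

Consider a gedanken measurement of all qubits in the $X$-basis after step (2). Eve has no access to Alice's qubits, so each gives the result $1$ independently with probability $\vartheta=(1-\kappa)/2$. Condition on Alice's results, and let Bob filter and measure the pulses one at a time. Score each round by the value of $W$, or by zero if the filter fails. The score lies in $[0,1/\Lambda_0]$, and it vanishes if Alice found $0$. If she found $1$, its mean given the earlier rounds is at most one by Eq.~(\ref{receiver}). The inequalities of Hoeffding and Azuma then give, for any attack,
\begin{equation}
{\rm Prob}\left[\mbox{total}>(\vartheta+\epsilon)N\right]\le2\exp(-N\epsilon^2\Lambda_0^2/2).
\label{score}
\end{equation}

Next we use a fidelity-weighted form \cite{lw} of the postselection technique \cite{ckr}. The subnormalized state of the $M$ pairs after step (3) is permutation invariant. It has a purification $\ket{\Xi}$ in the symmetric subspace of $({\bf C}^4\otimes{\bf C}^4)^{\otimes M}$, whose dimension is $d\le(M+1)^{15}$. Everything that Eve holds at this point can be produced from the purifying system, so we give her that system. The projector onto the symmetric subspace is $d\int P(\theta)^{\otimes M}d\theta$, where the probability measure $d\theta$ can be chosen with finite support. By the Cauchy-Schwarz inequality,
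\begin{equation}
P(\Xi)\le d^2\int|\langle\theta^{\otimes M}|\Xi\rangle|^2P(\theta)^{\otimes M}d\theta .
\label{finetti}
\end{equation}

Let $\sigma$ be the two-qubit marginal of $\theta$. Let ${\cal S}_\epsilon$ be the set of states whose bit error rate is within $2\epsilon$ of $e$ and for which $\Tr\sigma W\le(\vartheta+2\epsilon)/(Q-\epsilon)$. If the first condition fails, $\theta^{\otimes M}$ passes step (4) with exponentially small probability. If the second fails, let $\Pi$ project onto total scores of at most $(\vartheta+\epsilon)N$. Then
\begin{equation}
|\langle\theta^{\otimes M}|\Xi\rangle|\le\|\Pi\,\theta^{\otimes M}\|+\|(\openone-\Pi)\Xi\|
\end{equation}
is exponentially small, by Hoeffding's inequality and Eq.~(\ref{score}).

For $\sigma\in{\cal S}_\epsilon$, step (5) acts on $M'$ independent blocks, where $M'\simeq(1-\epsilon)M/l$. Let $H_\epsilon$ be the minimum of $H(C|TE)$ over ${\cal S}_\epsilon$, where $E$ purifies the block $\sigma^{\otimes l}$. The asymptotic equipartition property \cite{tcr} states that the output is exponentially close in trace norm to an operator below $2^{-M'(H_\epsilon-\epsilon)}\openone\otimes\tau_\theta$, where $\tau_\theta$ is a state of Eve's systems. The exponent is uniform in $\theta$ because $C$ is a bit.

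Let $\omega$ be the subnormalized state of the bits $C$ and Eve's systems, including the public data, after step (5). Inserting the three cases into Eq.~(\ref{finetti}) gives
\begin{equation}
\omega\le d^2\,2^{-M'(H_\epsilon-\epsilon)}\openone\otimes\tau+\Delta ,
\end{equation}
where $\tau$ is a state, $\Delta\ge0$, and $\Tr\Delta$ is exponentially small for all attacks. By the smoothing lemma \cite{dr,tcr}, $\omega$ is within purified distance $\sqrt{2\Tr\Delta}$ of an operator below the first term. Its smooth min-entropy is therefore at least $M'(H_\epsilon-\epsilon)-2\log_2d$. Error correction for the channel without Eve costs $M'[H(C|C'T)+\epsilon]$ bits, and a hash of $\lceil\epsilon N\rceil$ bits ensures correctness under any attack. The leftover hash lemma \cite{tssr} turns all but $O(\epsilon N)$ of the remaining min-entropy into a secret key.

Now let $\epsilon\to0$. The compact sets ${\cal S}_\epsilon$ shrink to the set of states with bit error rate $e$ and $\Tr\sigma W\le\vartheta/Q$. For such a state put $t=\sigma_{10}+\sigma_{11}$. Since $Z_{\rm A}Z_{\rm B}$ flips Alice's $X$ value, the Cauchy-Schwarz inequality gives $1-2e\le2\sqrt{t(1-t)}$, so that $t\ge1/2-\sqrt{e(1-e)}$. Hence $\sigma_{10}\le\delta$, where
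\begin{equation}
\delta\equiv\frac{\Lambda_0}{\Lambda_1-\Lambda_0}\left[\frac{\Lambda_1(1-\kappa)}{2Q}-\frac12+\sqrt{e(1-e)}\right].
\label{delta}
\end{equation}
Let ${\cal S}$ be the set of all two-qubit states with bit error rate $e$ and $\sigma_{10}\le\delta$. It contains the filtered state without Eve, so $\delta\ge0$. By continuity of the entropy, \emph{the rate}
\begin{equation}
G=\frac{Q}{l}\left[\min_{\sigma\in{\cal S}}H(C|TE)-H(C|C'T)\right]
\label{general}
\end{equation}
\emph{is achievable for every block procedure.} We may always replace $\delta$ by a larger number, since this only enlarges ${\cal S}$.

We now estimate the phase error. In contrast to \cite{tki,tl,koashi}, we define it in the $Y$-basis. Let $\ket{\Phi^\pm}=(\ket{0_z0_z}\pm\ket{1_z1_z})/\sqrt2$ and $\ket{\Psi^\pm}=(\ket{0_z1_z}\pm\ket{1_z0_z})/\sqrt2$. The bit error rate is $\sigma[\Psi^+]+\sigma[\Psi^-]$, and the $Y$-basis error rate relative to $\Phi^+$ is $\sigma[\Phi^-]+\sigma[\Psi^+]$. Since $\ket{\Phi^-}=\sqrt2\ket{1_x0_x}-\ket{\Psi^-}$, the triangle inequality gives $\sqrt{\sigma[\Phi^-]}\le\sqrt{2\delta}+\sqrt{\sigma[\Psi^-]}$. Thus the phase error rate is at most
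\begin{equation}
e_{\rm ph}\equiv\left(\sqrt{e}+\sqrt{2\delta}\right)^2 .
\end{equation}
Take $l=1$ with no processing in step (5). The uncertainty relation $H(Z_{\rm A}|E)+H(Y_{\rm A}|Y_{\rm B})\ge1$ \cite{berta} and Eq.~(\ref{general}) show that, \emph{for $e_{\rm ph}\le1/2$, one-way post-processing achieves}
\begin{equation}
G=Q\left[1-h(e)-h(e_{\rm ph})\right],
\label{oneway}
\end{equation}
where $h$ is the binary entropy.

\section{Two-way key distillation and its limit}\label{twoway}

In this section, we show that \emph{if $\delta\le1/20$ and $e+e_{\rm ph}<1/2$, then}
\begin{equation}
G=Q\,r(\delta,e)
\label{tworate}
\end{equation}
\emph{is achievable, where $r(\delta,e)>0$ depends on nothing else.} The condition $e+e_{\rm ph}<1/2$ can be written as $2\sqrt\delta<\sqrt{1-2e}-\sqrt{2e}$, that is,
\begin{equation}
e<e_*(\delta)\equiv\tfrac14-\sqrt{\delta\left(\tfrac12-\delta\right)} .
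\label{threshold}
\end{equation}
We may assume $\delta>0$. Put $V=1-2e$ and $s=(e_*-e)/4$.

The block procedure has length $l=2k$. For each pair, a public random bit first decides whether both parties flip their bits. Each party then privately flips each bit with probability $(1-s)/2$. Finally, each announces whether the resulting string belongs to $\{0^k1^k,1^k0^k\}$. If both strings do, $C$ and $C'$ are their first bits, and otherwise $C=C'=0$. This test and its analysis by Chernoff coefficients come from classical key agreement \cite{mw,ggk}, and a quantum Chernoff criterion appears in \cite{slt}. Added noise was used in \cite{rgk} and was combined with advantage distillation in \cite{ba}. Our task is to bound the coefficient on the whole set ${\cal S}$.

The public flip averages $\sigma$ over conjugation by $X_{\rm A}X_{\rm B}$, which preserves ${\cal S}$. Eve's system and the public bit can be produced from a purification of the averaged state. We may therefore assume $\sigma=\sigma_+\oplus\sigma_-$, where $\sigma_\pm$ acts on the span of $\Phi^\pm$ and $\Psi^\pm$. For noisy bits $(u,v)$, Eve's subnormalized state is, up to a transposition,
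\begin{equation}
\tau_{uv}=\tfrac14\sqrt\sigma\,[1+(-1)^usZ_{\rm A}][1+(-1)^vsZ_{\rm B}]\sqrt\sigma .
\end{equation}
We will compare the two numbers
\begin{align}
\Omega&=\Tr\sqrt{\tau_{00}}\sqrt{\tau_{11}},\nonumber\\
D&=\Tr\tau_{01}=\Tr\tau_{10}=(1-s^2V)/4 .
\end{align}

First we bound $\Omega$ by a quadratic expression. Let $O=Z_{\rm A}+Z_{\rm B}$, and for $|t|\le s$ put $\rho_t=\sqrt\sigma(1+s^2Z_{\rm A}Z_{\rm B}+tO)\sqrt\sigma$. Then $\rho_s=4\tau_{00}$, $\rho_{-s}=4\tau_{11}$, and $\rho_t\ge(1-s)^2\sigma$. For operators on the support of $\sigma$, define ${\cal L}_\rho(\Gamma)=\sqrt\rho\,\Gamma+\Gamma\sqrt\rho$. Differentiation gives $d\sqrt{\rho_t}/dt={\cal L}_{\rho_t}^{-1}(\sqrt\sigma O\sqrt\sigma)$. We have ${\cal L}_\rho^2(\Gamma)=\rho\Gamma+\Gamma\rho+2\sqrt\rho\,\Gamma\sqrt\rho$, and the square root is operator monotone. Hence ${\cal L}_{\rho_t}^2\ge(1-s)^2{\cal L}_\sigma^2$ with respect to the Hilbert-Schmidt inner product, and
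\begin{equation}
\left\|\frac{d\sqrt{\rho_t}}{dt}\right\|_2^2\le\frac{J}{4(1-s)^2},\quad
J\equiv4\|{\cal L}_\sigma^{-1}(\sqrt\sigma O\sqrt\sigma)\|_2^2 .
\end{equation}
We integrate over $t$ and use $\|\sqrt{\rho_s}-\sqrt{\rho_{-s}}\|_2^2=2+2s^2V-8\Omega$ to obtain
\begin{equation}
8(\Omega-D)\ge s^2\left[4V-J/(1-s)^2\right].
\label{gap}
\end{equation}

Next we bound $J$. Let $x_i,\ket{i}$ and $y_j,\ket{j}$ be the eigenvalues and eigenvectors of $\sigma_+$ and $\sigma_-$, respectively. Since $O=2\ket{\Phi^+}\bra{\Phi^-}+2\ket{\Phi^-}\bra{\Phi^+}$,
\begin{equation}
J=8\sum_{i,j}|\langle i|\Phi^+\rangle|^2|\langle j|\Phi^-\rangle|^2f(x_i,y_j),
\label{J}
\end{equation}
where $f(x,y)=4xy/(\sqrt x+\sqrt y)^2$ and $f(0,0)=0$. For all complex $z$ and $z'$ we have
\begin{equation}
|z+z'|^2f(x,y)\le\frac{x+y}{2}|z|^2+2y\,{\rm Re}(\bar zz')+4y|z'|^2 .
\label{scalar}
\end{equation}
This is clear for $y=0$. For $y>0$, the minimum of the right side at fixed $z+z'$ is $2y(2x+y)|z+z'|^2/(x+5y)$, and with $x=u^2y$ the claim reduces to $(u-1)^2(4u+1)\ge0$.

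Put $a=\sqrt{1-2e_*}$ and $b=\sqrt{2e_*}$. Then $a^2+b^2=1$ and $\delta=(a-b)^2/4$, and $0<\delta\le1/20$ means $b<a\le2b$. Introduce the orthonormal vectors
\begin{equation}
\ket{\phi}=a\ket{\Phi^-}-b\ket{\Psi^-},\quad
\ket{\phi'}=b\ket{\Phi^-}+a\ket{\Psi^-}.
\end{equation}
In this basis $\Phi^-=(a,b)$, $\Psi^-=(-b,a)$, and $\ket{1_x0_x}=(a-b,a+b)/\sqrt2$. Applying Eq.~(\ref{scalar}) to Eq.~(\ref{J}) with $z=a\langle j|\phi\rangle$ and $z'=b\langle j|\phi'\rangle$ gives
\begin{equation}
\frac J8\le\frac{a^2}{2}\sigma[\Phi^+]+\Tr\sigma_-R,\quad
R=\begin{pmatrix}a^2/2&ab\\ab&4b^2\end{pmatrix}.
\end{equation}
A comparison of matrix elements shows that
\begin{align}
R={}&\frac{a^2}{2}P(\Phi^-)+\frac{a(2b-a)}{2}P(\Psi^-)+\frac{2ab^2}{a-b}P(1_x0_x)\nonumber\\
&-\frac{(2b-a)(a^2-ab+4b^2)}{2(a-b)}P(\phi').
\end{align}
All four fractions are nonnegative. We drop the last term and use $\sigma[\Phi^+]+\sigma[\Phi^-]=1-e$, $\sigma[\Psi^-]\le e$ and $\sigma_{10}\le\delta$. This yields
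\begin{align}
\frac J8&\le\frac{a^2}{2}(1-e)+\frac{a(2b-a)}{2}e+\frac{ab^2(a-b)}{2}\nonumber\\
&=\frac V2-b(a+b)(e_*-e).
\end{align}
Since $b(a+b)\ge3/5$, we have $4V-J\ge16s$, and so $4V(1-s)^2-J\ge8s$. Eq.~(\ref{gap}) now gives $\Omega\ge D+s^3$ for all the states under consideration.

It remains to convert this gap into a key. In an accepted block with $C=C'$, Eve has to distinguish $\tau_{00}^{\otimes k}\otimes\tau_{11}^{\otimes k}$ from $\tau_{11}^{\otimes k}\otimes\tau_{00}^{\otimes k}$. The Nussbaum-Szko{\l}a bound \cite{ns} states that any test between positive operators with spectral decompositions $\sum_ip_iP(\chi_i)$ and $\sum_jp'_jP(\chi'_j)$ has total error at least $\frac12\sum_{ij}\min(p_i,p'_j)|\langle\chi_i|\chi'_j\rangle|^2$. In our case a term is labeled by two strings of length $k$, one for each half of the block. Their letters are the $16$ pairs of an eigenvector of $\tau_{00}$ and one of $\tau_{11}$. We keep only the terms whose two strings have the same type. For these $p_i=p'_j$, so the minimum equals $\sqrt{p_ip'_j}$. They sum to $\sum_\pi\Omega_\pi^2$, where $\Omega_\pi$ is the contribution of the type $\pi$ to the expansion of $\Omega^k$. There are at most $(k+1)^{16}$ types, so Eve's best guess of $C$ fails with probability
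\begin{equation}
p_{\rm E}\ge\Omega^{2k}/[2(k+1)^{16}].
\end{equation}
Furthermore, $H(C|TE)\ge-\log_2(1-p_{\rm E})\ge p_{\rm E}$. The bits $C$ and $C'$ differ with probability $2D^{2k}$, so $H(C|C'T)\le h(2D^{2k})$. Eq.~(\ref{general}) therefore gives Eq.~(\ref{tworate}) with
\begin{equation}
r(\delta,e)=\sup_k\frac1{2k}\left[\frac{(D+s^3)^{2k}}{2(k+1)^{16}}-h(2D^{2k})\right].
\end{equation}
This is positive because $h(2D^{2k})=O(kD^{2k})$.

We now turn to the attack. For real angles $\theta_\pm$, define
\begin{align}
\ket{\gamma_+}&=\cos\theta_+\ket{0_x0_x}+\sin\theta_+\ket{1_x1_x},\nonumber\\
\ket{\gamma_-}&=\cos\theta_-\ket{0_x1_x}+\sin\theta_-\ket{1_x0_x},
\end{align}
and $\ket{v_\pm}=(\ket{\gamma_+}\pm\ket{\gamma_-})/\sqrt2$. In either $v_\pm$, the product of the $Z$-basis amplitudes of $00$ and $11$ is $(\sin2\theta_+-\sin2\theta_-)/8$, and the product for $01$ and $10$ is its negative. Thus Alice's and Bob's bits are independent in each of these states. Their equal mixture is $\sigma^*=[P(\gamma_+)+P(\gamma_-)]/2$, which has uniformly distributed bits and
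\begin{equation}
1-2e=(\sin2\theta_++\sin2\theta_-)/2 .
\label{attackerror}
\end{equation}

Suppose that ${\cal F}$ acts on some two-dimensional input space as a single Kraus operator $A={\rm diag}(\sqrt{w_0},\sqrt{w_1})$. Eve receives the purification of Alice's qubit. She can therefore give Alice and Bob any ensemble with the correct marginal on that qubit, and keep its label. She chooses the unnormalized vectors $\sqrt{Q/2}\,A^{-1}\ket{v_\pm}$, and completes the ensemble with states in which Bob receives the vacuum. The first part has a marginal that is diagonal in the $X$-basis, so the completion is possible if
\begin{equation}
Q\left(\frac{\sigma^*_{i0}}{w_0}+\frac{\sigma^*_{i1}}{w_1}\right)\le\frac{1+(-1)^i\kappa}{2}\quad(i=0,1).
\label{feasible}
\end{equation}
Given Eve's label and Bob's announcement in step (2), the records of Alice and Bob are then independent. The key rate under any public discussion is at most their conditional mutual information \cite{maurer}, which is zero.

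\section{Examples and Conclusion}\label{conclusion}

We first consider laser pulses. We take a channel with transmission $\eta$ that exchanges the polarizations $\varphi_0$ and $\varphi_1$ of the pulse with probability $e$, which models phase noise between the signal and the reference. We choose $\alpha^2=\mu\eta\xi$, so that $1/\xi$ photons arrive on average. Since $\alpha_m^2\le m\alpha^2$ and $m(1-\xi)^m\le\exp(-1)/\xi$, we have
\begin{align}
\Lambda_0&=\exp(-1)\,\mu\eta,\nonumber\\
Q&=\tfrac12\exp(-1)\left\{1-\exp[-4(1-\xi)\beta^2\mu\eta]\right\}.
\label{laser}
\end{align}
Both are of order $\eta$, so the loss cancels in Eq.~(\ref{delta}). For $\xi=1/2$ and $\mu\le1/40$, we find $Q\ge\mu\eta/3$ and $\delta\le2\mu$ for all $\eta\in(0,1]$. Given any $e<1/4$, choose such a $\mu$ with $e<e_*(2\mu)$. Then \emph{the rate}
\begin{equation}
G=\tfrac13\,\mu\,r(2\mu,e)\,\eta
\end{equation}
\emph{is achievable at every loss.} The same holds if the errors come from spurious counts, as in \cite{koashi}, because these only increase $Q$.

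For the high-loss limit, let $\xi\to0$ together with $\eta$, however slowly. Then $\delta\to\delta_0=(1-\kappa)/4$, and Eq.~(\ref{oneway}) gives
\begin{equation}
\frac G\eta\to2\mu\exp(-1)\left\{1-h(e)-h\left[(\sqrt e+\sqrt{2\delta_0})^2\right]\right\}.
\label{limit}
\end{equation}
For small $\mu$ this is positive whenever $e<11\%$. For $e=0$ and $\mu=0.2$, it gives $G\simeq0.052\,\eta$.

More threshold detectors remove the factor $\exp(-1)$. Divide the tapped light equally among $K\ge3$ detectors, and reject only if all of them click. We can take $g(m)=\min\{1,K\exp(-\xi m/K)\}$ and $\Lambda_0=\alpha^2K\ln K/\xi$. Choose $\alpha$ so that $(K/\xi)\ln(K/\ln K)$ photons arrive on average. The pulse is then rejected with probability at most $1/K$. As $\eta,\xi\to0$ and $K\to\infty$, we have $\Lambda_0/(\mu\eta)\to1$ and $Q/(\mu\eta)\to2$. The noiseless rate becomes $0.14\,\eta$, which matches the rate obtained in \cite{koashi} with a local oscillator.

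Return to the single monitor in the high-loss limit, and let $e_*(\delta_0)<e\le1/4$. Eve takes $\theta_+=\pi/4$ and $\theta_-=\frac12\arcsin(1-4e)$, which satisfy Eq.~(\ref{attackerror}). Then $\sigma^*_{00}=1/4$ and $\sigma^*_{10}=(\sqrt{1-2e}-\sqrt{2e})^2/4<\delta_0$. She uses $m=\lceil1/\xi\rceil$ photons, for which $A=(1-\xi)^{m/2}A_m$, $Q/w_0\to2$, and $Q/w_1\to0$. The left sides of Eq.~(\ref{feasible}) tend to $1/2$ and $2\sigma^*_{10}$, so both conditions hold for small $\eta$. The attack reproduces the distribution of Alice's and Bob's records exactly. For $1/4<e<1/2$, Eve also exchanges the polarizations at random and adds this choice to her label. Combined with Eq.~(\ref{tworate}), this shows that \emph{for $\mu\le0.11$, where $\delta_0<1/20$, the high-loss threshold is exactly}
\begin{equation}
e_*(\delta_0)=\tfrac14\left[1-\sqrt{1-\exp(-4\mu)}\right].
\end{equation}
For small $\eta$, the rate is linear below this value, and above it no post-processing of these records gives a positive rate.

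Next we consider the single-photon protocol and the channel of \cite{tl}. The photon is lost with probability $L$. Otherwise its Bloch vector shrinks by $\lambda=1-4p/3$, where $p\le3/4$ is the depolarizing rate. Then
\begin{align}
Q&=\frac{\eta(1-\lambda c^2)}{2},\qquad e=\frac{1-\lambda}{2(1-\lambda c^2)},\nonumber\\
\delta&=\frac{\alpha^2}{c}\left[\frac{\alpha^2\beta^2}{Q}-\frac12+\sqrt{e(1-e)}\right].
\label{single}
\end{align}
For $p=0$ we recover $e_{\rm ph}=\alpha^2L/(c\eta)$, as in \cite{tl}. Unambiguous discrimination then forces $1-c<\eta$ and hence $G\le Q<\eta^2$, so the laser outperforms the single photon by an unbounded factor. Table~\ref{table} lists noisy channels for which Eq.~(\ref{threshold}) holds. The depolarizing rates are more than twice those of \cite{tl}, and the first also exceeds the value $0.065$ of \cite{matsumoto}. Both of those works use one-way post-processing.

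\begin{table}[tbp]
\caption{Depolarizing rates $p$ at which the single-photon protocol gives a key. The last three columns follow by substitution in Eqs.~(\ref{threshold}) and (\ref{single}). The parameters are not optimized.\label{table}}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$L$&$p$ in \cite{tl}&$p$ here&$\alpha^2$&$\delta$&$e$&$e_*(\delta)$\\
\hline
0&0.034&0.082&0.120&0.0396&0.1126&0.1149\\
0.2&0.023&0.067&0.090&0.0381&0.1152&0.1173\\
0.5&0.012&0.043&0.055&0.0394&0.1132&0.1153
\end{tabular}
\end{ruledtabular}
\end{table}

Since $Q\ge2\eta\alpha^2\beta^2$, we have $\delta\le\alpha^2/(2c\eta)$. At any fixed $L<1$, every bit error rate $e<1/4$ is therefore tolerated once $\alpha$ is small enough, with $p$ determined by $e$ and $\alpha$.

Conversely, let $e=1/4$, with $\alpha$ and $L$ arbitrary. Then $\lambda=1/(2-c^2)$ and $Q=4\eta\lambda\alpha^2\beta^2$. The filtered state without Eve has $\langle Z_{\rm A}Z_{\rm B}\rangle=1/2$ and $\langle X_{\rm B}\rangle=\eta\alpha^2(1+\lambda c)/Q-1=-c/2$. The state $\sigma^*$ has the same two values if
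\begin{align}
\cos2\theta_\pm&=\zeta\mp c/2,\qquad\sin2\theta_\pm=1/2\pm c\zeta,\nonumber\\
\zeta&=\tfrac12\sqrt{(3-c^2)/(1+c^2)} .
\end{align}
Both states are real and commute with $X_{\rm A}X_{\rm B}$, so the means of $Z_{\rm A}$, $Z_{\rm B}$, $Y_{\rm B}$, $Z_{\rm A}X_{\rm B}$ and $Z_{\rm A}Y_{\rm B}$ vanish in both. Since $A_1$ is invertible, $\rho'=(Q/\eta)A_1^{-1}\sigma^*A_1^{-1}$ gives Bob exactly the depolarized photon for each of Alice's bit values. In $\rho'$, Alice's Bloch vector points along $X$ and has length $2\lambda\zeta$. This is at least the required value $c$, because
\begin{equation}
4\zeta^2-\frac{c^2}{\lambda^2}=\frac{(1-c^2)^2(3+c^2-c^4)}{1+c^2}\ge0 .
\end{equation}
Eve lowers it to $c$ by mixing $\rho'$ with $Z_{\rm A}\rho'Z_{\rm A}$, which affects neither the records nor their conditional independence. With probability $L$ she sends the vacuum instead. To imitate a larger $p$, she sometimes replaces the photon by an unpolarized one. She keeps all these choices in her label, so the key rate is zero whenever $e\ge1/4$. Thus \emph{at every $L<1$, the supremum of the bit error rates at which the sifted data of \cite{tl} give a key is exactly $1/4$.} This exceeds the BB84 threshold $1/5$ \cite{bb84exact}. There is no conflict, because a small $\sigma_{10}$ excludes the Bell-diagonal states that attain the BB84 bound.

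In summary, the B92 protocol achieves a key rate linear in the transmission with a laser and two threshold detectors, and it tolerates any bit error rate below $1/4$. The security rests on the single operator inequality (\ref{receiver}), which requires Bob to know a lower bound on the efficiency of his monitor relative to his analyzer.

Several questions remain. Our rates are asymptotic in $N$ and refer to a fixed bit error rate, so a fixed dark count rate still limits the distance. The constant $r(\delta,e)$ is extremely small and serves only to locate the threshold, and an efficient procedure near $1/4$ would be valuable. We have not determined the threshold for $\delta>1/20$. Finally, our attacks concern the sifted data, and they do not limit protocols that use finer records of Bob's inconclusive events or keep those events secret.

\begin{thebibliography}{99}
\bibitem{B92} C.~H.~Bennett, Phys. Rev. Lett. {\bf 68}, 3121 (1992).
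\bibitem{tki} K.~Tamaki, M.~Koashi, and N.~Imoto, Phys. Rev. Lett. {\bf 90}, 167904 (2003).
\bibitem{tl} K.~Tamaki and N.~L\"utkenhaus, Phys. Rev. A {\bf 69}, 032316 (2004).
\bibitem{rgk} R.~Renner, N.~Gisin, and B.~Kraus, Phys. Rev. A {\bf 72}, 012332 (2005).
\bibitem{matsumoto} R.~Matsumoto, arXiv:1301.5083.
\bibitem{numerics} P.~J.~Coles, E.~M.~Metodiev, and N.~L\"utkenhaus, Nat. Commun. {\bf 7}, 11712 (2016); T.~Metger and R.~Renner, Nat. Commun. {\bf 14}, 5272 (2023).
\bibitem{koashi} M.~Koashi, Phys. Rev. Lett. {\bf 93}, 120501 (2004).
\bibitem{tlkb} K.~Tamaki, N.~L\"utkenhaus, M.~Koashi, and J.~Batuwantudawe, Phys. Rev. A {\bf 80}, 032302 (2009).
\bibitem{ldt} M.~Lucamarini, G.~Di~Giuseppe, and K.~Tamaki, Phys. Rev. A {\bf 80}, 032327 (2009).
\bibitem{bb84exact} S.~Sun, D.~Bhatti, and D.~Elkouss, arXiv:2611.37185; A.~Mishra and A.~Senthilkumar, arXiv:2612.06566; Z.~Shi, X.~Ling, Q.~Gu, Z.~Du, and X.~Ma, arXiv:2612.15380.
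\bibitem{mcl} T.~Moroder, M.~Curty, and N.~L\"utkenhaus, New J. Phys. {\bf 11}, 045008 (2009).
\bibitem{lw} C.~Lancien and A.~Winter, arXiv:1605.09013.
\bibitem{ckr} M.~Christandl, R.~K\"onig, and R.~Renner, Phys. Rev. Lett. {\bf 102}, 020504 (2009).
\bibitem{tcr} M.~Tomamichel, R.~Colbeck, and R.~Renner, IEEE Trans. Inf. Theory {\bf 55}, 5840 (2009).
\bibitem{dr} N.~Datta and R.~Renner, IEEE Trans. Inf. Theory {\bf 55}, 2807 (2009); M.~Tomamichel, {\em Quantum Information Processing with Finite Resources} (Springer, 2016), Chap.~6.
\bibitem{tssr} M.~Tomamichel, C.~Schaffner, A.~Smith, and R.~Renner, IEEE Trans. Inf. Theory {\bf 57}, 5524 (2011).
\bibitem{berta} M.~Berta, M.~Christandl, R.~Colbeck, J.~M.~Renes, and R.~Renner, Nat. Phys. {\bf 6}, 659 (2010).
\bibitem{mw} U.~M.~Maurer and S.~Wolf, IEEE Trans. Inf. Theory {\bf 45}, 499 (1999).
\bibitem{ggk} A.~Gohari, O.~G\"unl\"u, and G.~Kramer, IEEE Trans. Inf. Theory {\bf 66}, 6303 (2020).
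\bibitem{slt} M.~Stasiuk, N.~L\"utkenhaus, and E.~Y.-Z.~Tan, arXiv:2212.06975.
\bibitem{ba} J.~Bae and A.~Ac\'in, Phys. Rev. A {\bf 75}, 012334 (2007).
\bibitem{ns} M.~Nussbaum and A.~Szko{\l}a, Ann. Statist. {\bf 37}, 1040 (2009).
\bibitem{maurer} U.~M.~Maurer, IEEE Trans. Inf. Theory {\bf 39}, 733 (1993); R.~Ahlswede and I.~Csisz\'ar, IEEE Trans. Inf. Theory {\bf 39}, 1121 (1993).
\end{thebibliography}
\end{document}
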